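\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathbf J}
\newcommand{\p}{^{\mathrm{per}}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\tr}{Trace}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of preservation of a.c.\ spectrum]{A short proof of the
preservation of absolutely continuous spectrum under perturbations of
square--summable variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\J$ be a Jacobi operator on $\ell^2(\N)$ whose coefficients have
square-summable $q$-variation and are asymptotically $q$-periodic. Kaluzhny
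and Shamis showed that the absolutely continuous spectra of $\J$ and of the
limiting periodic operator have the same essential support.

We give a short, self-contained proof, based on two elementary inequalities
in the upper half-plane and one application of Cauchy's theorem. The argument
also yields the extension by Last and Lukic to coefficients that do not
converge.
\end{abstract}
\maketitle

\section{Introduction}

Let $\{a_n\}$ and $\{b_n\}$ be bounded real sequences with $\inf a_n>0$, and
let $\J$ be the Jacobi operator on $\ell^2(\N)$ given by
\begin{equation}\label{op}
(\J\psi)(n)=a_n\psi(n+1)+b_n\psi(n)+a_{n-1}\psi(n-1),
\end{equation}
where the last term is absent for $n=1$. Fix $q\in\N$. Two conditions on the
coefficients will appear. The first is that their $q$-variation is
square-summable:
\begin{equation}\label{s2}
\sum_{n=1}^\infty \left(|a_{n+q}-a_n|^2+|b_{n+q}-b_n|^2\right)<\infty .
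\end{equation}
The second is the existence, for every $k\in\N$, of
\begin{equation}\label{per}
a_k\p=\lim_{n\to\infty}a_{k+nq},\qquad b_k\p=\lim_{n\to\infty}b_{k+nq}.
\end{equation}
These limits are the coefficients of a $q$-periodic Jacobi operator $\J\p$.

Write $\Sigma_\ac(\J)$ for the set of $E\in\R$ at which
\[
\lim_{\epsilon\searrow0}\im\langle\delta_1,(\J-E-i\epsilon)^{-1}\delta_1\rangle
\]
exists and is not zero. This is the essential support of the absolutely
continuous (a.c.) spectrum, and it is considered modulo Lebesgue null sets.
Our purpose is to give a simple proof of the main theorem of \cite{KaSh}.

\begin{theorem}[\textbf{Kaluzhny--Shamis}]\label{main}
If \eqref{s2} and \eqref{per} hold, then
\[
\Sigma_\ac(\J)=\Sigma_\ac(\J\p).
\]
\end{theorem}

Two lines of research meet in this statement. One concerns perturbations of
summable variation. It begins with Weidmann \cite{Wei}, and a general step $q$
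was treated by Golinskii and Nevai \cite{GN}. The other concerns
square-summable perturbations. Deift and Killip \cite{DK} handled these by
estimating a logarithmic integral, a method developed further by Killip and
Simon \cite{KS} and, for periodic backgrounds, by Killip \cite{Kil}. The case
$a_n\equiv1$, $b_n\to0$ of Theorem~\ref{main} was conjectured by Last
\cite{La} and proved by Denisov \cite{Den}. After \cite{KaSh}, Lukic \cite{Lu}
(on the unit circle) and Last and Lukic \cite{LL} determined what remains true
without \eqref{per}.

The proofs in \cite{KaSh,Lu,LL}, which are the only ones we know at this level
of generality, follow Denisov's scheme. The operator is replaced by eventually
periodic approximants, whose spectral densities are written in terms of Jost
functions. The transfer matrices are diagonalized, and their product is
estimated by an asymptotic theorem \cite[Theorem 2.1]{Den}. The hypotheses of
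that theorem require a separate cancellation argument for the diagonal terms
\cite[Theorem 2.2]{Den}. A lemma on harmonic measure carries the estimates to
the real line, and semi-continuity of entropy \cite[Corollary 5.3]{KS} removes
the approximation.

The proof below needs none of these results, and $\J$ is never approximated.
We compare the Weyl functions of $\J$ and its shifts with the fixed points of
the $q$-step transfer matrices, acting as M\"obius maps. This comparison is due
to Froese, Hasler and Spitzer \cite{FHS1,FHS2}, who combined it with the
triangle inequality for the hyperbolic metric to treat summable variation.
Gol\'enia and Haugomat \cite{GH} extended it to summable $q$-variation. What we
add is the following observation. If the triangle inequality is replaced by the
hyperbolic law of cosines, then the first-order error is the real part of an
explicit analytic function, whose denominators stay away from zero simply
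because Weyl functions have positive imaginary part. The integral of the error
can therefore be bounded by moving the contour. The idea that power-like bounds
off the real line suffice, once a weight vanishing at the ends of the interval
is introduced, is taken from \cite{Kil,Den}.

Section~\ref{s:outline} fixes the notation and lists the textbook facts that we
use. The two inequalities are proved in Section~\ref{s:hyp}, and
Section~\ref{s:est} derives from the first of them an $\ell^2$ bound off the
real line. The contour argument is in Section~\ref{s:proof}. The fixed points
are computed in the Appendix.

\section{Outline of the proof}\label{s:outline}

Let $\C_+$ be the open upper half-plane, $\mu$ the spectral measure of $\J$ and
$\delta_1$, and $\mu'$ the density of its a.c.\ part. For $n\ge0$, let $\J_n$
be the Jacobi operator with coefficients $\{a_{nq+k},b_{nq+k}\}_{k\ge1}$, and
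let
\[
m_n(\zeta)=\langle\delta_1,(\J_n-\zeta)^{-1}\delta_1\rangle,\qquad\zeta\in\C_+,
\]
be its Weyl function. Put
\[
T_k(\zeta)=\begin{pmatrix}0&-1/a_k\\ a_k&(\zeta-b_k)/a_k\end{pmatrix},\qquad
\Phi_n=T_{nq+1}\cdots T_{nq+q}=\begin{pmatrix}A_n&B_n\\C_n&D_n\end{pmatrix},
\]
and $\Delta_n=\tr\Phi_n$. These matrices have determinant one. They are
backward transfer matrices: on solutions of the eigenvalue recursion, $T_k$
sends $(\psi(k+1),-a_k\psi(k))^T$ to $(\psi(k),-a_{k-1}\psi(k-1))^T$. The
M\"obius maps of $T_k$ and $\Phi_n$ are
\[
f_k(u)=\frac1{b_k-\zeta-a_k^2u},\qquad F_n=f_{nq+1}\circ\dots\circ f_{nq+q}.
\]
Here and below the dependence on $\zeta$ is often suppressed. For the
operator $\J\p$, the trace $\Delta_n$ is independent of $n$. It is the
discriminant $\Delta$, a real polynomial of degree $q$.

We use three standard facts from spectral theory; see \cite{Si,Te}.
\begin{itemize}
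\item[(a)] Each $m_n$ is an analytic map from $\C_+$ to $\C_+$ with
$|m_n(\zeta)|\le1/\im\zeta$. For almost every $E$, we have
$\im m_0(E+i\epsilon)\to\pi\mu'(E)$ as $\epsilon\searrow0$.
\item[(b)] (Coefficient stripping.) $m_n=F_n(m_{n+1})$ on $\C_+$.
\item[(c)] (Weyl's theorem and Floquet theory.) If \eqref{per} holds, then
\[
\sigma_\ess(\J)=\sigma_\ess(\J\p)=\{E\in\R: |\Delta(E)|\le2\}.
\]
\end{itemize}

Theorem~\ref{main} will follow at once from a local statement in which
\eqref{per} plays no role. In view of \cite[Lemma 2.2]{LL}, it is equivalent to
the main assertion of \cite[Theorem 1.2]{LL}.

\begin{theorem}[\textbf{Last--Lukic}]\label{local}
Suppose that \eqref{s2} holds and that $E_0\in\R$ satisfies
$\limsup_{n}|\Delta_n(E_0)|<2$. Then, for some interval $I$ with $E_0$ in its
interior,
\[
\int_I\ln\mu'(E)\,dE>-\infty .
\]
\end{theorem}

From now on we assume \eqref{s2} and fix such an $E_0$. The equation $F_n(w)=w$
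is quadratic. Solving it (Proposition~\ref{fixed} in the Appendix), we obtain
constants $n_0$, $M$ and $0<r\le1/2$, and analytic functions $w_n$, $n\ge n_0$,
on the disc $U=\{|\zeta-E_0|<2r\}$, such that
\begin{equation}\label{w1}
F_n(w_n)=w_n,\qquad M^{-1}\le\im w_n\le|w_n|\le M\quad\text{on }U,
\end{equation}
and
\begin{equation}\label{w2}
\sum_{n\ge n_0}d_n^2<\infty,\qquad\text{where } d_n=\sup_U|w_{n+1}-w_n| .
\end{equation}
Note that $U$ extends below the real line. The letter $K$ will denote positive
constants, possibly different at each occurrence, that do not depend on $n$,
$\zeta$ or $\epsilon$.

We measure the distance between $u,v\in\C_+$ by
\[
\gamma(u,v)=\frac{|u-v|}{2\sqrt{\im u\,\im v}}
\]
and by
\[
L(u,v)=\ln\left(1+\gamma(u,v)^2\right)
=\ln\frac{|u-\bar v|^2}{4\im u\,\im v}.
\]
Both are increasing functions of the hyperbolic distance. Since $L\ge0$ and
$|u-\bar v|\ge\im v$, we have
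\begin{equation}\label{lower}
L(u,v)\ge\ln^+\frac{\im v}{4\im u},\qquad\text{where }\ln^+=\max(\ln,0).
\end{equation}
So the task is to bound the integral of $L(m_{n_0},w_{n_0})$ over
$I+i\epsilon$, uniformly in $\epsilon$. By telescoping, we bound the integrand
by $K+2\re h$, where $h$ is analytic in a half-disc above the line
$\im\zeta=\epsilon$ and $|h(\zeta)|\le K(\im\zeta)^{-2}$. We then multiply by a
polynomial with double zeros at the corners of the half-disc and apply Cauchy's
theorem.

\section{Two inequalities in the upper half-plane}\label{s:hyp}

The first inequality is the contraction property underlying \cite{FHS1,FHS2}.
Let $\kappa=(\sup_k a_k)^{-2}$.

\begin{lemma}\label{contr}
If $y=\im\zeta\ge0$, then $F_n$ maps $\C_+$ into $\C_+$, and for $u,v\in\C_+$,
\[
\gamma(F_n(u),F_n(v))\le\gamma(u+i\kappa y,\,v+i\kappa y)\le\gamma(u,v).
\]
In particular, $L(F_n(u),F_n(v))\le L(u,v)$.
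\end{lemma}

\begin{proof}
The map $f_k$ is the shift $u\mapsto u+iy/a_k^2$, followed by a real
translation, the inversion $u\mapsto-1/u$ and a positive dilation. The last
three maps preserve $\C_+$ and $\gamma$. Hence
\[
\gamma(f_k(u),f_k(v))=\gamma(u+iy/a_k^2,\,v+iy/a_k^2).
\]
As $\gamma(u+it,v+it)$ is non-increasing in $t\ge0$, the claim holds for each
$f_k$, and therefore for their composition.
\end{proof}

The second inequality comes from the hyperbolic law of cosines, \eqref{cos}
below. In the unit disc, the same identity gives the step-by-step sum rule
behind Szeg\H{o}'s theorem (see \cite[Chapter 2]{Si}).

\begin{lemma}\label{three}
For $u,v,w\in\C_+$,
\[
L(u,v)\le L(u,w)+2\re X+2\gamma(v,w)^2,\qquad
X=\frac{(u-w)(\bar v-\bar w)}{(u-\bar w)(w-\bar v)}.
\]
\end{lemma}

\begin{proof}
Multiplying out, we find
\[
1+X=\frac{(u-\bar v)(w-\bar w)}{(u-\bar w)(w-\bar v)},
\]
so the definition of $L$ gives
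\begin{equation}\label{cos}
L(u,v)=L(u,w)+L(w,v)+\ln|1+X|^2 .
\end{equation}
Since $\ln(1+x)\le x$, we have $L(w,v)\le\gamma(v,w)^2$ and
$\ln|1+X|^2\le2\re X+|X|^2$. Finally $|X|\le\gamma(v,w)$, because
$|u-w|\le|u-\bar w|$ and $|w-\bar v|\ge\im v+\im w\ge2\sqrt{\im v\,\im w}$.
\end{proof}

Two features of $X$ will matter: it contains the factor $u-w$, and it does not
involve $\bar u$.

\section{The estimate on $m_n-w_n$}\label{s:est}

\begin{lemma}\label{ell2}
Let $\zeta\in U$ and $y=\im\zeta>0$. Then $L(m_n,w_n)\to0$ as $n\to\infty$, and
\[
\Big(\sum_{n\ge n_0}|m_n-w_n|^2\Big)^{1/2}\le\frac K{y^2}.
\]
\end{lemma}

\begin{proof}
Put $t_n=|m_n-w_n|/\sqrt{\im m_n}$ and $\theta=(1+\kappa y/M)^{-1/2}<1$. Apply
Lemma~\ref{contr} to the points $m_{n+1}$ and $w_n$, whose images under $F_n$
are $m_n$ and $w_n$. Since $\im w_n/(\im w_n+\kappa y)\le\theta^2$, we get
\[
t_n\le\theta\,\frac{|m_{n+1}-w_n|}{\sqrt{\im m_{n+1}+\kappa y}}
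\le\theta\,t_{n+1}+\frac{d_n}{\sqrt{\kappa y}} .
\]
The middle expression is at most $(y^{-1}+M)/\sqrt{\kappa y}$, so the sequence
$\{t_n\}$ is bounded. Iteration therefore gives
\[
t_n\le\frac1{\sqrt{\kappa y}}\sum_{j\ge0}\theta^jd_{n+j}.
\]
As $y<1$, we have $(1-\theta)^{-1}\le2(1-\theta^2)^{-1}\le K/y$. By \eqref{w2}
and the triangle inequality in $\ell^2$, it follows that
$\|\{t_n\}\|_2\le Ky^{-3/2}$. This proves both claims, because
$L(m_n,w_n)\le Mt_n^2$ by \eqref{w1}, and $|m_n-w_n|\le y^{-1/2}t_n$ by (a).
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Fix $0<\epsilon<r$, put $\zeta_0=E_0+i\epsilon$, and consider the closed
half-disc
\[
\Omega=\{\zeta: |\zeta-\zeta_0|\le r,\ \im\zeta\ge\epsilon\}\subset U\cap\C_+ .
\]
Let $\Gamma$ be its diameter, oriented from left to right. The reflection
$\zeta\mapsto\bar\zeta+2i\epsilon$ fixes each point of $\Gamma$ and maps
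$\Omega$ into $U$. Hence the functions
\[
w_n^*(\zeta)=\overline{w_n(\bar\zeta+2i\epsilon)}
\]
are analytic near $\Omega$ and equal to $\overline{w_n}$ on $\Gamma$. By
\eqref{w1} and \eqref{w2}, they satisfy $\im w_n^*\le-1/M$ and
$|w_n^*-w_{n+1}^*|\le d_n$ on $\Omega$. Define, on $\Omega$,
\[
h=\sum_{n\ge n_0}X_n,\qquad
X_n=\frac{(m_{n+1}-w_{n+1})(w_n^*-w_{n+1}^*)}{(m_{n+1}-w_{n+1}^*)(w_{n+1}-w_n^*)} .
\]
Each factor in the denominator has imaginary part at least $1/M$, so
$|X_n|\le M^2d_n|m_{n+1}-w_{n+1}|$. Lemma~\ref{ell2} and the Cauchy--Schwarz
inequality give, for $N\ge n_0$,
\[
\sum_{n\ge N}|X_n(\zeta)|\le\frac K{(\im\zeta)^2}\Big(\sum_{n\ge N}d_n^2\Big)^{1/2}.
\]
Thus the series converges uniformly on $\Omega$. Its sum $h$ is continuous on
$\Omega$ and analytic inside, and
\begin{equation}\label{hbound}
|h(\zeta)|\le K(\im\zeta)^{-2}.
\end{equation}

On $\Gamma$, the number $X_n$ is the $X$ of Lemma~\ref{three} for
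$(u,v,w)=(m_{n+1},w_n,w_{n+1})$. So Lemmas~\ref{contr} and~\ref{three} give,
on $\Gamma$,
\begin{align*}
L(m_n,w_n)&\le L(m_{n+1},w_n)\\
&\le L(m_{n+1},w_{n+1})+2\re X_n+M^2d_n^2 .
\end{align*}
Sum over $n\ge n_0$. Since $L(m_n,w_n)\to0$ by Lemma~\ref{ell2}, we obtain
\begin{equation}\label{tele}
L(m_{n_0},w_{n_0})\le K+2\re h\qquad\text{on }\Gamma .
\end{equation}

Now introduce the weight
\[
P(\zeta)=\left(r^2-(\zeta-\zeta_0)^2\right)^2 .
\]
(Up to normalization, it is the square of the factor used in Carleman's formula
and in Newman's contour argument \cite{New}.) On $\Gamma$ we have
$0\le P\le r^4$. On the arc $\zeta=\zeta_0+re^{i\varphi}$, $0\le\varphi\le\pi$,
\[
|P(\zeta)|=4r^4\sin^2\varphi\le4r^2(\im\zeta)^2,
\]
so $|Ph|\le K$ there by \eqref{hbound}. By Cauchy's theorem,
$\left|\int_\Gamma Ph\,d\zeta\right|\le K$. Multiplying \eqref{tele} by $P$ and
integrating, we conclude that
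\[
\int_\Gamma P\,L(m_{n_0},w_{n_0})\,d\zeta
\le K+2\re\int_\Gamma Ph\,d\zeta\le K .
\]
Let $I=[E_0-r/2,\,E_0+r/2]$. Since $L\ge0$, and $P\ge r^4/2$ on $I+i\epsilon$,
\begin{equation}\label{key}
\int_I L\big(m_{n_0}(E+i\epsilon),\,w_{n_0}(E+i\epsilon)\big)\,dE\le K,
\qquad0<\epsilon<r .
\end{equation}

It remains to return to $m_0$ and let $\epsilon\searrow0$. The function
\[
g=F_0\circ\dots\circ F_{n_0-1}(w_{n_0})
\]
(with $g=w_0$ if $n_0=0$) is continuous in $\zeta$ on the compact rectangle
$I+i[0,r]\subset U$ and takes values in $\C_+$. Hence $\im g\ge4c$ there for
some $c>0$. By \eqref{lower}, (b) and Lemma~\ref{contr},
\[
\ln^+\frac c{\im m_0}\le L(m_0,g)\le L(m_{n_0},w_{n_0})
\qquad\text{on }I+i\epsilon .
\]
Now \eqref{key}, (a) and Fatou's lemma yield
\[
\int_I\ln^+\frac c{\pi\mu'(E)}\,dE\le K,
\]
which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S=\{E\in\R:|\Delta(E)|\le2\}$. By (a), $\Sigma_\ac(\J)=\{\mu'>0\}$. By
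(c), the spectrum of $\J$ outside $S$ is countable, so $\mu'=0$ almost
everywhere outside $S$. By \eqref{per}, $\Delta_n\to\Delta$ pointwise, so
Theorem~\ref{local} applies at every $E_0$ with $|\Delta(E_0)|<2$. These are
all but finitely many points of $S$, and countably many of the resulting
intervals cover them. Hence $\mu'>0$ almost everywhere on $S$, and
$\Sigma_\ac(\J)=S$. The operator $\J\p$ itself satisfies \eqref{s2} and
\eqref{per}, so $\Sigma_\ac(\J\p)=S$ as well.
\end{proof}

\appendix
\section{}

The fixed points below are the slopes of eigenvectors of $\Phi_n$, and they
appear in some form in \cite{Den,KaSh,GH}. The way of fixing the sign without
\eqref{per} is taken from \cite[Lemma 3.3]{Lu}.

\begin{prop}\label{fixed}
Under the assumptions of Theorem~\ref{local}, there exist $n_0\ge0$, $M>0$,
$0<r\le1/2$ and analytic functions $w_n$, $n\ge n_0$, on
$U=\{|\zeta-E_0|<2r\}$ which satisfy \eqref{w1} and \eqref{w2}.
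\end{prop}

\begin{proof}
The entries of $\Phi_n$ are fixed polynomials in $\zeta$ and in the bounded
quantities $a_{nq+k}^{\pm1}$, $b_{nq+k}$, $1\le k\le q$. Hence, on the disc
$|\zeta-E_0|\le1$, the functions $\Phi_n$ are bounded and Lipschitz uniformly
in $n$, and by \eqref{s2} the sequence $\sup_\zeta\|\Phi_{n+1}-\Phi_n\|$ is
square-summable.

At $E_0$ the entries are real, and $\det\Phi_n=1$ gives
\[
4-\Delta_n^2=-(A_n-D_n)^2-4B_nC_n\le4|B_n||C_n| .
\]
So $C_n(E_0)$ stays away from zero for large $n$. Its increments tend to zero,
so it eventually has a constant sign $s=\pm1$. By the Lipschitz bound, we can
choose $n_0$, $r\le1/2$ and $\eta>0$ so that
\begin{equation}\label{convex}
|A_n+D_n|\le2-\eta,\qquad s\re C_n\ge\eta,\qquad\|\Phi_n\|\le1/\eta
\end{equation}
on $U$ for all $n\ge n_0$. With the principal branch of the square root, put
\[
w_n=\frac{A_n-D_n+is\sqrt{4-(A_n+D_n)^2}}{2C_n}.
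\]
This is a root of $C_nw^2+(D_n-A_n)w-B_n=0$, that is, a fixed point of $F_n$.

The inequalities \eqref{convex} define a compact convex set of complex
$2\times2$ matrices. Near this set, the expression for $w_n$ is an analytic
function of the matrix entries, so on the set it is bounded and Lipschitz.
Consequently, the $w_n$ are analytic on $U$, are bounded and Lipschitz there
uniformly in $n$, and satisfy \eqref{w2}. Finally,
\[
\im w_n(E_0)=\frac{\sqrt{4-\Delta_n(E_0)^2}}{2|C_n(E_0)|}
\]
is bounded below by a positive constant. After decreasing $r$, the same is true
of $\im w_n$ on all of $U$, which gives \eqref{w1}.
\end{proof}

\end{document}
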